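\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}{\bar\rho}

\begin{document}

\title[Tail equivalence for suprema of L\'evy processes]
{A criterion for tail equivalence of a L\'evy process and its supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{L\'evy process, supremum, light tails, concentration function}

\begin{abstract}
Let $X(t)$ be a L\'evy process with L\'evy measure $\rho$. If $X$ has a Brownian component, we prove that
$$
P\Big(\sup_{0\le t\le1}X(t)>u\Big)\sim P(X(1)>u),\qquad u\to\infty,
$$
if and only if $\rho((0,\infty))>0$ and $\rho([u-A,u])=o(P(X(1)>u))$ for every $A>0$. For non-monotone processes with positive jumps, the Brownian component can be replaced by a weak condition on the truncated drift, which is the best possible of its form. Without that condition the same criterion characterizes equivalence in measure. We also prove Braverman's conjecture that Brownian motion is the only symmetric L\'evy process for which the ratio of the two tails has upper limit $2$.
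\end{abstract}

\maketitle

\section{Introduction}

A process may exceed a high level somewhere on an interval and be below it at the end. We ask when this possibility is negligible for a L\'evy process $X(t)$, $X(0)=0$, on $[0,1]$. We write $E\exp(isX(t))=\exp(t\psi(s))$, where
$$
\psi(s)=ibs-\frac{\sigma^2s^2}2+\int_{-\infty}^\infty\left(e^{isx}-1-isx\mathbf 1(|x|\le1)\right)\rho(dx),
$$
$b\in\mathbf R$, $\sigma\ge0$ and $\rho$ is the L\'evy measure. Put
$$
M=\sup_{0\le t\le1}X(t),\qquad G(u)=P(X(1)>u),\qquad R(u)=\frac{P(M>u)}{G(u)}.
$$
The relation in question is
\begin{equation}\label{main}
\lim_{u\to\infty}R(u)=1.
\end{equation}

It is trivial for a subordinator, and it fails for Brownian motion $B(t)$, where $R(u)=2$ for $u>0$. Willekens \cite{W} proved it when $G$ is long-tailed; see also \cite{RS}. Exponential tails, for which the limit may exceed $1$, are treated in \cite{BS}, \cite{B97} and \cite{AS1}, and superexponential marginal distributions in \cite{AS2}. L\'evy measures with light tails were studied by Braverman \cite{B99}--\cite{B10}, who found that $R$ can be unbounded.

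The closest result to ours is the main theorem of \cite{B09}. It gives (\ref{main}) if $\sigma>0$, $\rho((0,\infty))>0$, $\rho((-\infty,0))<\infty$ and the right tail of $\rho$ is light. In the journal version \cite{B10} the restriction on the small jumps takes the form $\int_{-1}^1|x|\rho(dx)<\infty$.

We remove the restriction on the small jumps, replace lightness by a necessary and sufficient condition, and replace the Brownian component by a much weaker assumption. As in \cite{B00} and \cite{B09}, we condition on the number of large jumps and compare each term of the resulting series with later terms. The proof in \cite{B09} then relies on the reflection principle and on the normal tail. Our substitute is an inequality saying that a small shift hardly changes the tail of an infinitely divisible law, together with a lemma that turns additive errors into errors relative to $G(u)$.

Below $C$ is a positive constant, not always the same, which does not depend on $u$. We write $\br(u)=\rho((u,\infty))$ and
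$$
\Delta(u)=P(M>u\ge X(1))=(R(u)-1)G(u).
$$

\section{Results}

Unless stated otherwise, we suppose that
\begin{equation}\label{pos}
\rho((0,\infty))>0,
\end{equation}
so that $G(u)>0$ for all $u$. Our condition on the large jumps is
\begin{equation}\label{crit}
\lim_{u\to\infty}\frac{\rho([u-A,u])}{P(X(1)>u)}=0\quad\mbox{for every }A>0.
\end{equation}
For $r>0$ put
$$
H(r)=\frac{\sigma^2}{r^2}+\int\min\Big\{1,\frac{x^2}{r^2}\Big\}\rho(dx),\qquad
b(r)=b+\int x\big(\mathbf 1(|x|\le r)-\mathbf 1(|x|\le1)\big)\rho(dx).
$$
The function $H$ is continuous and non-increasing. By dominated convergence,
\begin{equation}\label{zero}
r^2H(r)\to\sigma^2\quad\mbox{and}\quad rb(r)\to0\quad\mbox{as }r\to0.
\end{equation}
The next condition excludes a dominant negative drift: for some $K>0$
\begin{equation}\label{drift}
b(r)\ge-r\exp\big(K\sqrt{H(r)}\,\big)\quad\mbox{for all sufficiently small }r>0.
\end{equation}
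By (\ref{zero}), it holds for every $b$ as soon as
\begin{equation}\label{log2}
\liminf_{r\to0}\frac{H(r)}{\log^2r}>0.
\end{equation}
This covers $\sigma>0$, and also $\rho(\{|x|>r\})\ge r^{-\delta}$ for some $\delta>0$ and all small $r$. Condition (\ref{drift}) holds as well for symmetric processes ($b(r)=0$), for processes of bounded variation with positive drift ($b(r)>0$ for small $r$), and for compound Poisson processes ($|b(r)|\le r\rho(\mathbf R)$).

\begin{theorem}\label{t:main}
Let (\ref{pos}) and (\ref{drift}) hold. Then $R$ is bounded. If $X$ is not a subordinator, then (\ref{main}) holds if and only if (\ref{crit}) holds.
\end{theorem}

For processes with a Brownian component this settles the problem completely.

\begin{corollary}\label{c:BM}
Let $X$ be any L\'evy process with $\sigma>0$. Then (\ref{main}) holds if and only if (\ref{pos}) and (\ref{crit}) hold.
\end{corollary}

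Condition (\ref{crit}) can often be read off from $\rho$. Suppose $\br(a)>0$ for some $a>0$, and let $X_1,X_2$ be independent, with the law obtained by normalizing $\rho$ on $(a,\infty)$. Following \cite{B09}, the right tail of $\rho$ is called {\it light} if, for some such $a$, either $X_1$ is bounded or $P(X_1>u)=o(P(X_1+X_2>u))$.

\begin{proposition}\label{p:suff}
Under (\ref{pos}), each of the following implies (\ref{crit}):

{\rm(i)} the right tail of $\rho$ is light;

{\rm(ii)} $\br(u)>0$ for all $u>0$ and $\br(u+1)\sim\br(u)$;

{\rm(iii)} $\br(u)\le\exp(-\delta u\log u)$ for some $\delta>0$ and all large $u$.
\end{proposition}

Thus Theorem \ref{t:main} contains the main theorem of \cite{B09}. The rate in (iii) is optimal; see Section \ref{s:com}.

Some assumption like (\ref{drift}) is needed, as lattice compound Poisson processes with negative drift show (\cite{B00}; \cite[Theorem 2.3]{B09}). One might expect unbounded variation to be enough. It is not, and in fact neither (\ref{drift}) nor (\ref{log2}) can be relaxed by a factor tending to infinity.

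\begin{theorem}\label{t:sharp}
Let $\omega(r)\to\infty$ as $r\to0$. There is a L\'evy process of unbounded variation, with $\rho$ concentrated on $(0,1]$, such that $\omega(r)H(r)\ge\log^2r$ for all small $r$ and
$$
\limsup_{u\to\infty}R(u)=\infty.
$$
\end{theorem}

This process satisfies (\ref{crit}), and it satisfies (\ref{drift}) with $2\sqrt{\omega(r)}$ in place of $K$. However, the levels at which such things happen form a thin set. If a thin set is ignored, the criterion needs no assumption on the drift or the small jumps.

\begin{theorem}\label{t:meas}
Let (\ref{pos}) hold and let $X$ not be a subordinator. Then (\ref{crit}) is equivalent to
\begin{equation}\label{meas}
\lim_{u\to\infty}\int_u^{u+1}\min\{1,R(v)-1\}\,dv=0.
\end{equation}
\end{theorem}

The exceptional levels disappear, whatever the drift, if the jumps have some smoothness. Let $\rho_c$ be the absolutely continuous part of the restriction of $\rho$ to $(0,\infty)$.

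\begin{theorem}\label{t:ac}
Relation (\ref{main}) holds in each of the following cases:

{\rm(i)} $\rho_c$ has infinite mass and (\ref{crit}) holds;

{\rm(ii)} $\rho_c\ne0$ and, for some $L>0$, either $\br(L)=0$ or $\br(u+L)/\br(u)\to0$ as $u\to\infty$.
\end{theorem}

In particular, (\ref{main}) holds whenever $\br$ has a hazard rate tending to infinity. Theorem 2.2 of \cite{B09} requires in addition that this rate be continuous, increasing and of restricted growth, and that $\rho((-\infty,0))<\infty$.

Our last result was conjectured in \cite[Section 8.2]{B09}, and proved there for compound Poisson processes.

\begin{theorem}\label{t:conj}
Let $X$ be a symmetric L\'evy process with $\rho\ne0$. Then
$$
\limsup_{u\to\infty}R(u)<2.
$$
So the only symmetric L\'evy processes with upper limit $2$ are $\sigma B(t)$, $\sigma>0$.
\end{theorem}

\section{Auxiliary statements}\label{s:aux}

By the L\'evy--It\^o decomposition, for each $r>0$ the process $X(t)$ is the sum of $b(r)t$, a martingale $W_r(t)$, and the jumps of absolute size greater than $r$. These jumps arrive at rate at most $H(r)$, and $EW_r(t)^2\le tr^2H(r)$. Since $e^z-1-z\le z^2e^{|z|}$, Doob's inequality gives
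\begin{equation}\label{doob}
P\Big(\sup_{0\le t\le1}W_r(t)>x\Big)\le\exp\left(-\theta x+\theta^2e^{\theta r}r^2H(r)\right),\qquad\theta>0,\ x\in\mathbf R.
\end{equation}
A star will denote the supremum of a process over $[0,1]$. If $Y$ is a L\'evy process with no jumps greater than $a>0$, then (\ref{doob}) with $r=a$ and $\theta=\beta^{-1}\log x$ yields the familiar bound
\begin{equation}\label{xlogx}
P(Y^*>x)\le\exp\left(-(1+o(1))\beta^{-1}x\log x\right),\quad x\to\infty,\quad\mbox{for each }\beta>a.
\end{equation}

Fix any $0<a<\alpha$ with $\br(\alpha)>0$, and put $\la=\br(a)$, $c=\max\{1,1/\br(\alpha)\}$. Write
$$
X(t)=Y(t)+Z(t),\qquad Z(t)=\sum_{k=1}^{N(t)}X_k,
$$
where $Z$ collects the jumps greater than $a$. Thus $Y$ and $Z$ are independent, $N(t)$ is a Poisson process with rate $\la$, and the $X_k>a$ are iid with a law $F$. Put $S_n=X_1+\dots+X_n$, $S_0=0$, $N=N(1)$, $\pi_n=P(N=n)$ and
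$$
G_n(u)=P(N=n,\ X(1)>u),\qquad\Delta_n(u)=P(N=n,\ M>u\ge X(1)).
$$

\begin{lemma}\label{l:ins}
If $V$ is independent of $N$ and of the $X_k$, then for all integers $n,j\ge0$ and real $u$
\begin{equation}\label{ins}
\pi_nP(S_n+V>u-j\alpha)\le(c(n+j))^jP(Z(1)+V>u).
\end{equation}
Further, for each $n$ there is a function $w_n$, with $\log w_n(x)\sim\alpha^{-1}x\log x$ as $x\to\infty$, such that
\begin{equation}\label{w}
P(S_n>u-x)\le w_n(x)G(u),\qquad u\in\mathbf R,\ x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We have $P(S_{n+j}+V>u)\ge(\br(\alpha)/\la)^jP(S_n+V>u-j\alpha)$ and $\pi_n\le\la^{-j}(n+j)^j\pi_{n+j}$. This gives (\ref{ins}). Choose $A_0>0$ with $P(Y(1)\ge-A_0)\ge1/2$. Then
$$
P(S_n>u-x)\le2P(S_n+Y(1)>u-x-A_0).
$$
So (\ref{w}) holds with $w_n(x)=2\pi_n^{-1}(c(n+j))^j$, where $j=\lceil(x+A_0)/\alpha\rceil$.
\end{proof}

Taking $a<\beta<\alpha$ in (\ref{xlogx}), we see that
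\begin{equation}\label{series}
\sum_{k=0}^\infty P(Y^*>k)\,w_n(k+L)<\infty\quad\mbox{for all }n\ge0,\ L\ge0.
\end{equation}

The next two lemmas deal with a fixed number of large jumps.

\begin{lemma}\label{l:fixed}
For each $n\ge0$ and $\ep>0$ there is $A$ such that for all $u$
$$
\Delta_n(u)\le\ep G(u)+P(|S_n-u|\le A).
$$
\end{lemma}

\begin{proof}
Clearly $\Delta_n(u)\le P(S_n+Y^*>u\ge S_n+Y(1))$. Let $A$ be a positive integer. The part of this event where $S_n>u+A$ has probability at most
$$
P(Y(1)<-A)P(S_n>u)\le P(Y(1)<-A)\,w_n(0)G(u).
$$
The part where $S_n<u-A$ has probability at most
$$
\sum_{k\ge A}P(k<Y^*\le k+1)P(S_n>u-k-1)\le G(u)\sum_{k\ge A}P(Y^*>k)\,w_n(k+1).
$$
By (\ref{series}), both coefficients of $G(u)$ tend to zero as $A\to\infty$.
\end{proof}

\begin{lemma}\label{l:local}
If (\ref{crit}) holds, then $P(|S_n-u|\le A)=o(G(u))$ as $u\to\infty$, for all $n\ge0$ and $A>0$.
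\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n=1$ note that $\rho([u-A,u+A])=o(G(u+A))$ and $G(u+A)\le G(u)$.

Let $n\ge2$ and suppose the statement holds for $n-1$. Given $\ep>0$, choose $L$ such that $P(|S_{n-1}-y|\le A)\le\ep G(y)$ for $y>L$. Let $u$ be large and put $v=u/(2n)$. If $|S_n-u|\le A$, then one of the summands exceeds $v$. Hence
\begin{equation}\label{loc1}
P(|S_n-u|\le A)\le nP(u-L\le X_1\le u+A)+n\ep\int_{(v,\infty)}G(u-x)F(dx).
\end{equation}
The first term is $o(G(u))$. Let $\nu$ be the number of jumps greater than $v$ on $[0,1]$. It is Poisson with mean $\br(v)\le\la$, and the Mecke formula gives
$$
\la\int_{(v,\infty)}G(u-x)F(dx)=E[\nu;\,X(1)>u]\le4nG(u)+E[\nu;\,\nu>4n].
$$
With $A_0$ as in the proof of Lemma \ref{l:ins} and $u\ge A_0$,
$$
E[\nu;\,\nu>4n]=\br(v)P(\nu\ge4n)\le\la P(Z(1)>2u)\le2\la G(u).
$$
So the second term in (\ref{loc1}) is at most $C\ep G(u)$, where $C$ does not depend on $\ep$.
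\end{proof}

The following lemma gives the necessity of (\ref{crit}).

\begin{lemma}\label{l:nec}
Suppose $X$ is not a subordinator and (\ref{crit}) fails. Then there are $\gamma,\delta>0$ and $v_k\to\infty$ such that $R(v)\ge1+\delta$ for $v_k\le v<v_k+\gamma$.
\end{lemma}

\begin{proof}
If $X(1/2)\ge0$ a.s., then $X(1/(2k))\ge0$ a.s.\ for all $k$, and $X$ is a subordinator. So $P(X(1/2)<-3\gamma)>0$ for some $\gamma>0$. There are $A>0$ and $u_k\to\infty$ for which $\rho([u_k-A,u_k])/G(u_k)$ is bounded away from zero. Hence we can find $\delta_1>0$ and $x_k\in[u_k-A,u_k]$ such that $I_k=[x_k,x_k+\gamma]$ satisfies $\rho(I_k)\ge\delta_1G(u_k)$. By (\ref{pos}), there is $z\ge A+\gamma$ with $P(z\le X(1/2)\le z+\gamma)>0$.

Let $X'$ be the process $X$ with the jumps of size in $I_k$ removed. Consider three independent events: exactly one jump on $[0,1/2]$ has size in $I_k$; $z\le X'(1/2)\le z+\gamma$; and $X(1)-X(1/2)<-3\gamma$. Since $\rho(I_k)\to0$, we have $P(X'(1/2)\ne X(1/2))\to0$. So for large $k$ the intersection of these events has probability at least $\delta_2\rho(I_k)$, with $\delta_2>0$ fixed.

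Put $v_k=x_k+z-\gamma\ge u_k$. On the intersection $X(1/2)\ge v_k+\gamma$ and $X(1)<v_k$. Therefore $\Delta(v)\ge\delta_1\delta_2G(u_k)\ge\delta_1\delta_2G(v)$ for $v_k\le v<v_k+\gamma$.
\end{proof}

We will use the classical bound for the concentration function of an infinitely divisible law (see \cite[Chapter III]{P}): there is an absolute constant $C_0$ such that for every L\'evy process and all $t,r>0$
\begin{equation}\label{conc}
\sup_xP(x\le X(t)\le x+r)\le\frac{C_0}{\sqrt{tH(r)}}.
\end{equation}
We need a relative version of it. The proof combines the quantile splitting known from the Kolmogorov--Rogozin inequality with Sperner's counting argument, which entered this subject through \cite{E}. For related inequalities for Rademacher sums see \cite{KK}.

\begin{lemma}\label{l:shift}
For each $\ep\in(0,1)$ there are positive $\kappa$ and $H_0$, depending only on $\ep$, with the following property. For every L\'evy process, every $r>0$ with $H(r)\ge H_0$ and every real $y$,
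$$
P(X(1)>y-r)\le(1+\ep)P(X(1)>y)+e^{-\kappa H(r)}.
$$
\end{lemma}

\begin{proof}
Put $m=\lfloor H(r)/(9C_0^2)\rfloor$, and take $H_0$ so large that $m\ge8/\ep$. By (\ref{conc}), $X(1/m)$ falls in any closed interval of length $r$ with probability at most $1/3$. So its quantile function $g$ satisfies $g(s+1/2)-g(s)>r$ for $0<s<1/2$. The variable $X(1)$ has the law of
$$
\sum_{i=1}^mg(U_i+\eta_i/2),
$$
where the $U_i$ are uniform on $(0,1/2)$, the $\eta_i$ are uniform on $\{0,1\}$, and all are independent.

Fix the $U_i$. Among the vectors $\eta\in\{0,1\}^m$ with exactly $k$ ones, let $\mathcal A_k$ consist of those for which the sum exceeds $y-r$, and $\mathcal B_k$ of those for which it exceeds $y$. Changing any zero of a vector in $\mathcal A_k$ into a one gives a vector in $\mathcal B_{k+1}$. Counting such pairs, we get
$$
(m-k)|\mathcal A_k|\le(k+1)|\mathcal B_{k+1}|.
$$
If $k\le m(1/2+\ep/8)$, then $(k+1)/(m-k)\le1+\ep$. By Hoeffding's inequality, the remaining values of $k$ have total probability at most $\exp(-m\ep^2/32)$. Summing over $k$ and integrating over the $U_i$ proves the lemma.
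\end{proof}

\section{Proof of Theorem \ref{t:main}}

It remains to estimate $\Delta_n(u)$ for large $n$, uniformly in $u$. In Subsections \ref{ss:err}--\ref{ss:rem} the constants do not depend on $n$, and the meaning of ``large $n$'' does not depend on $u$. Condition (\ref{drift}) is not used before Subsection \ref{ss:rem}.

Put $q_n=1/\log n$, and let $n$ be so large that $q_n<\min\{a,1\}$. Let $Y_n$ be the process $X$ with the jumps greater than $q_n$ removed. Let $V_n$ be the sum of the jumps on $[0,1]$ with size in $(q_n,a]$. Then
$$
X(1)=Y_n(1)+V_n+Z(1),
$$
and $Y_n$, $V_n$, $Z$ are independent. By dominated convergence $EV_n=o(\log n)$. Since $Y_n(1)=Y(1)-V_n$, this and (\ref{zero}) allow us to choose numbers $y_n$ with
$$
y_n\ge\max\{1,|b(q_n)|\},\qquad y_n=o(\log n),\qquad P(Y_n(1)\ge-y_n)\to1.
$$
As $Y_n^*\le y_n+W_{q_n}^*$, inequality (\ref{doob}) gives
\begin{equation}\label{Yn}
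P(Y_n^*>x)\le\exp\left(-\theta(x-y_n)+\theta^2e^{\theta q_n}q_n^2H(q_n)\right),\qquad\theta>0.
\end{equation}
Note also that $H(q_n)=(\sigma^2+o(1))\log^2n$.

\subsection{From additive to relative errors}\label{ss:err}

\begin{lemma}\label{l:err}
There are numbers $L_n=O(\log^2n)$, with $L_n=o(\log^2n)$ if $\sigma=0$, such that the following holds for large $n$. If $\delta>0$ and a Borel function $\varphi$ satisfies
\begin{equation}\label{phi}
0\le\varphi(y)\le\min\{\delta,\ P(Y_n^*>y-1)\},\qquad y\in\mathbf R,
\end{equation}
then for all $u$
$$
\pi_nE\varphi(u-S_n-V_n)\le\sqrt\delta\,e^{L_n}n^{-2}G(u).
$$
\end{lemma}

\begin{proof}
Put $I_1=(-\infty,\alpha-y_n)$ and $I_j=[(j-1)\alpha-y_n,\,j\alpha-y_n)$ for $j\ge2$. By (\ref{ins}) and the choice of $y_n$,
\begin{equation}\label{err1}
\pi_nP(u-S_n-V_n\in I_j)\le(c(n+j))^jP(Z(1)+V_n>u+y_n)\le2(c(n+j))^jG(u).
\end{equation}
Bound the minimum in (\ref{phi}) by the geometric mean, and apply (\ref{Yn}) with $\theta=4\alpha^{-1}\log(n+j)$. For $y\in I_j$ we obtain
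\begin{equation}\label{err2}
\varphi(y)\le\sqrt\delta\,(n+j)^{-2(j-1)}e^{\gamma(n,j)},\qquad
\gamma(n,j)=2\theta y_n+\theta^2e^{\theta q_n}q_n^2H(q_n).
\end{equation}
(For $j=1$ this is trivial.)

If $j\le n$, then $\theta q_n\le8/\alpha$, so $\gamma(n,j)\le L_n':=C(y_n\log n+H(q_n))$. If $j>n$ and $n$ is large, then $e^{\theta q_n}=(n+j)^{4q_n/\alpha}\le\sqrt j$ and $y_n\le\log j$, so $\gamma(n,j)\le C\sqrt j\log^2j\le j$. Now (\ref{err1}) and (\ref{err2}) give
$$
\pi_nE\varphi(u-S_n-V_n)\le2\sqrt\delta\,e^{L_n'}G(u)\sum_{j=1}^\infty(ce)^j(n+j)^{2-j}\le Cn\sqrt\delta\,e^{L_n'}G(u).
$$
The lemma follows with $L_n=L_n'+4\log n$.
\end{proof}

\subsection{Replacing the supremum by a shift}

Put $h_n=n^{-1/2}$. Call a sequence $r_n$ {\it admissible} if $0\le r_n\le q_n$ for large $n$ and
$$
\inf_{0\le s\le h_n}P(Y_n(s)\ge-r_n)\to1.
$$
For this it is enough that
\begin{equation}\label{adm}
h_nH(r_n)\to0,\quad\mbox{and}\quad0<r_n\le q_n,\ \ h_nb(r_n)\ge-r_n/2\ \mbox{ for large }n.
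\end{equation}
Indeed, for $s\le h_n$ we have $Y_n(s)=b(r_n)s+W_{r_n}(s)$ outside an event of probability at most $h_nH(r_n)$, and $P(W_{r_n}(s)<-r_n/2)\le4h_nH(r_n)$ by Chebyshev's inequality. In view of (\ref{zero}), {\it the sequence $r_n=n^{-1/8}$ is always admissible.}

\begin{proposition}\label{p:shift}
Let $r_n$ be admissible and $\ep>0$. Then for large $n$ and all $u$
$$
P(N=n,\ M>u)\le(1+\ep)G_n(u-r_n)+n^{-2}G(u).
$$
\end{proposition}

\begin{proof}
Let $P_n$ denote probability given $N=n$. Under $P_n$ the jump times of $Z$ form a uniform sample of size $n$ from $[0,1]$, independent of $Y_n$, $V_n$ and the $X_k$. Every jump of $Z$ exceeds $a$. Hence
\begin{equation}\label{Q}
M\le S_n+V_n+Q_n,\qquad Q_n=\sup_{0\le t\le1}\big[Y_n(t)-a(n-N(t))\big]\le Y_n^*,
\end{equation}
and $Q_n$ is independent of $S_n+V_n$. We claim that for large $n$ and all $y$
\begin{equation}\label{claim}
P_n(Q_n>y)\le(1+\ep)P(Y_n(1)>y-r_n)+2e^{-\sqrt n/8}.
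\end{equation}
For $y<-y_n$ the right hand side exceeds $1$, so let $y\ge-y_n$.

Consider first the times $t\le1-h_n$. The variable $n-N(1-h_n)$ is binomial with mean $\sqrt n$. By Chernoff's bound, it is less than $\sqrt n/2$ with probability at most $e^{-\sqrt n/8}$. Outside this event, the bracket in (\ref{Q}) can exceed $y$ at such a time only if $Y_n^*>a\sqrt n/2-y_n$. By (\ref{Yn}) with $\theta=\log n$, this also has probability at most $e^{-\sqrt n/8}$ for large $n$.

For the remaining times we use Ottaviani's argument. Decomposing according to the first passage above $y$ along a finite grid, and then refining the grid, we get
$$
P\Big(\sup_{1-h_n\le t\le1}Y_n(t)>y\Big)\inf_{0\le s\le h_n}P(Y_n(s)\ge-r_n)\le P(Y_n(1)>y-r_n).
$$
Since $r_n$ is admissible, (\ref{claim}) follows.

By (\ref{Q}) and (\ref{claim}), the function
$$
\varphi(y)=\big[P_n(Q_n>y)-(1+\ep)P(Y_n(1)>y-r_n)\big]^+
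$$
satisfies (\ref{phi}) with $\delta=2e^{-\sqrt n/8}$, and
$$
P(N=n,\ M>u)\le(1+\ep)G_n(u-r_n)+\pi_nE\varphi(u-S_n-V_n).
$$
As $\sqrt\delta\,e^{L_n}\to0$, Lemma \ref{l:err} completes the proof.
\end{proof}

\subsection{Removing the shift}\label{ss:rem}

\begin{proposition}\label{p:remove}
If (\ref{drift}) holds, there is an admissible sequence $r_n$ such that, for each $\ep\in(0,1)$, large $n$ and all $u$,
$$
G_n(u-r_n)\le(1+\ep)G_n(u)+n^{-2}G(u).
$$
\end{proposition}

\begin{proof}
{\it Case 1: $H$ is bounded.} Then $\sigma=0$ and $\rho$ is finite. The drift $\lim_{r\to0}b(r)$ is non-negative by (\ref{drift}). So $P(Y_n(s)\ge0)\ge e^{-s\rho(\mathbf R)}$, and we may take $r_n=0$.

{\it Case 2: $\sigma>0$.} Take $r_n=n^{-1/8}$. Then $H(r_n)\ge\sigma^2n^{1/4}$.

{\it Case 3: $\sigma=0$ and $H$ is unbounded.} Since $H(q_n)=o(\log^2n)$, for large $n$ there is $r_n\in(0,q_n)$ with $H(r_n)=(4K)^{-2}\log^2n$. By (\ref{drift}), $b(r_n)\ge-r_nn^{1/4}$, so (\ref{adm}) holds.

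Let $H_n$ be the function $H$ of the process $Y_n$. In Cases 2 and 3,
$$
H_n(r_n)=H(r_n)-\br(q_n)\ge H(r_n)-H(q_n),
$$
and therefore $H_n(r_n)/L_n\to\infty$. Apply Lemma \ref{l:shift} to $Y_n$. Because $r_n\le1$, the function
$$
\varphi(y)=\big[P(Y_n(1)>y-r_n)-(1+\ep)P(Y_n(1)>y)\big]^+
$$
satisfies (\ref{phi}) with $\delta=\exp(-\kappa H_n(r_n))$. Again $\sqrt\delta\,e^{L_n}\to0$, and Lemma \ref{l:err} gives the statement.
\end{proof}

\subsection{End of the proof}

Let $\ep>0$. By Propositions \ref{p:shift} and \ref{p:remove}, for large $n$ and all $u$
$$
\Delta_n(u)=P(N=n,\ M>u)-G_n(u)\le\frac\ep2G_n(u)+3n^{-2}G(u).
$$
Sum this over $n>m$ with $m$ large, and apply Lemma \ref{l:fixed} to each $n\le m$. We conclude that {\it under (\ref{pos}) and (\ref{drift}), for every $\ep>0$ there are $m$ and $A$ such that}
\begin{equation}\label{key}
\Delta(u)\le\ep G(u)+\sum_{n=0}^mP(|S_n-u|\le A)\quad\mbox{for all }u.
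\end{equation}
By (\ref{w}) the sum is at most $CG(u)$, so $R$ is bounded. Under (\ref{crit}) the sum is $o(G(u))$ by Lemma \ref{l:local}, and (\ref{main}) follows. The converse is contained in Lemma \ref{l:nec}. \qed

\medskip
\noindent{\it Proof of Corollary \ref{c:BM}.} Under (\ref{pos}), Theorem \ref{t:main} applies. Suppose there are no positive jumps. For $u>0$, the process equals $u$ at its first passage above $u$. So the strong Markov property gives
$$
G(u)\le P(M>u)\sup_{0<s\le1}P(X(s)>0).
$$
Since $\sigma>0$, the function $P(X(s)>0)$ is continuous and less than $1$ on $(0,1]$. It tends to $1/2$ as $s\to0$, because $X(s)/\sqrt s$ converges in law to $\sigma B(1)$. Hence the supremum is less than $1$, and (\ref{main}) fails. \qed

\medskip
\noindent{\it Proof of Proposition \ref{p:suff}.} If $\br$ vanishes eventually, (\ref{crit}) is trivial, so assume it does not. In case (i), take $a$ from the definition of lightness. For large $u$, by (\ref{w}),
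$$
\rho([u-A,u])\le\la P(X_1>u-A-1)=o\big(P(S_2>u-A-1)\big)=o(G(u)).
$$
In case (ii), $\rho([u-A,u])=o(\br(u))$, and $\br(u)\le\la w_1(0)G(u)$ for $u\ge a$. In case (iii), choose $\alpha>1/\delta$. Then (\ref{w}) with $n=0$ gives $G(u)\ge1/w_0(u+1)=\exp(-(1+o(1))\alpha^{-1}u\log u)$, and (\ref{crit}) follows. \qed

\section{Proof of Theorem \ref{t:sharp}}

\subsection{Construction}
Put $v_1=1/2$. Given $v_k$, choose an integer power $a_k$ of $1/2$ such that $a_k\le v_k$ and $\omega(r)\ge81k^2/v_k$ for all $r\le a_k$. Then put
$$
\la_k=v_k/a_k^2,\qquad\theta_k=k/a_k,\qquad v_{k+1}=e^{-9\theta_k}.
$$
Note that $v_{k+1}\le a_k/9\le v_k/9$, so $\sum\la_ka_k^2=\sum v_k<1$. Let $N_k$ be independent Poisson processes with rates $\la_k$, and
$$
X(t)=\sum_{k=1}^\infty a_k\big(N_k(t)-\la_kt\big).
$$
This process has unbounded variation, since $\la_ka_k\ge1$.

If $v_{k+1}\le r\le a_k$, then $\omega(r)H(r)\ge\omega(r)\la_k\ge(9\theta_k)^2\ge\log^2r$. If $a_k\le r\le v_k$, then $H(r)\ge v_k/r^2\ge1/r$. Hence $\omega(r)H(r)\ge\log^2r$ for all small $r$.

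\subsection{Estimates for the tails}
Fix a large $k$, and put $\theta=\theta_k$, $\delta=e^{-4\theta}$. Write
$$
X(t)=\zeta(t)-dt+\widetilde X(t),\qquad\zeta(t)=\sum_{j\le k}a_jN_j(t),\qquad d=\sum_{j\le k}\la_ja_j\ge1.
$$
The process $\zeta$ takes values in $a_k\mathbf Z$ and jumps at rate $\Lambda\le a_k^{-2}\le\theta^2$. The martingale $\widetilde X$ has jumps at most $e^{-9\theta}$, and $E\widetilde X(1)^2\le2e^{-9\theta}$. Consequently,
\begin{equation}\label{rest}
Ee^{2\theta\widetilde X(1)}\le2,\qquad P(|\widetilde X(t)|\ge\delta)\le2e^{-\theta}\quad\mbox{for }0\le t\le1.
\end{equation}

Let $x$ maximize $e^{\theta x}P(\zeta(1)=x)$. Put $p=P(\zeta(1)=x)$ and $u_k=x-d+\delta$. Then $P(\zeta(1)=x+ja_k)\le pe^{-kj}$ for all $j\in\mathbf Z$. By (\ref{rest}),
$$
G(u_k)\le p\Big[\sum_{j\ge1}e^{-kj}+P(\widetilde X(1)>\delta)+\sum_{j\ge1}e^{kj}P(\widetilde X(1)>ja_k)\Big]
\le p\Big[\frac3{e^k-1}+2e^{-\theta}\Big].
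$$

To bound $P(M>u_k)$ from below, compare $x$ with $0$:
$$
e^{-\Lambda}\le e^{\theta x}p\le e^{-\theta x}Ee^{2\theta\zeta(1)}\le\exp\big(-\theta x+\Lambda(e^{2\theta}-1)\big).
$$
So on the event $\zeta(1)=x$ the number of jumps of $\zeta$ is at most $x/a_k\le\theta x\le\theta^2e^{2\theta}$. Given this event, the probability of a jump after time $1-2\delta$ is at most $2\delta\theta^2e^{2\theta}=2\theta^2e^{-2\theta}$. If there is no such jump and $\widetilde X(1-2\delta)>-\delta$, then
$$
X(1-2\delta)>x-d+2\delta d-\delta\ge u_k.
$$
Thus $P(M>u_k)\ge(1-o(1))p$, and $R(u_k)\to\infty$ as $k\to\infty$. Finally $u_k\to\infty$, because $R\le1/G$. \qed

\section{Proof of Theorem \ref{t:meas}}

By Lemma \ref{l:nec}, (\ref{meas}) implies (\ref{crit}). Conversely, assume (\ref{crit}), fix $\ep\in(0,1)$ and put
$$
D_n(u)=P(N=n,\ u-n^{-1/8}<X(1)\le u).
$$
Apply Proposition \ref{p:shift} with $r_n=n^{-1/8}$ for $n\ge m$, and Lemmas \ref{l:fixed} and \ref{l:local} for $n<m$. For every sufficiently large $m$ we get
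\begin{equation}\label{red}
R(u)-1\le3\ep+\frac2{G(u)}\sum_{n\ge m}D_n(u),\qquad u\ge u_0(\ep,m).
\end{equation}
Also, with $j_0=\lceil2/\alpha\rceil$, inequality (\ref{ins}) gives
\begin{equation}\label{two}
G_n(u-2)\le(c(n+j_0))^{j_0}G(u)\quad\mbox{for all $n$ and $u$}.
\end{equation}

Fix $u$ and $j\ge1$. Put $\tau=2^{-j/8}$ and
$$
f_j(v)=\frac1{G(v)}\sum_{2^j\le n<2^{j+1}}D_n(v),\qquad g(v)=G(u+1)+\sum_{2^j\le n<2^{j+1}}G_n(v).
$$
For $u\le v\le u+1$ we have $g(v)\le2G(v)$, so $f_j(v)\le2\big(g(v-\tau)/g(v)-1\big)$. The function $g$ is non-increasing, and $\min\{1,2(t-1)\}\le3\log t$ for $t\ge1$. Hence
$$
\int_u^{u+1}\min\{1,f_j(v)\}\,dv\le3\int_u^{u+1}\log\frac{g(v-\tau)}{g(v)}\,dv\le3\tau\log\frac{g(u-1)}{g(u+1)}\le Cj2^{-j/8}.
$$
The last step uses (\ref{two}) at the point $u+1$, and $C$ does not depend on $j$. Taking $m=2^J$ in (\ref{red}), we obtain
$$
\limsup_{u\to\infty}\int_u^{u+1}\min\{1,R(v)-1\}\,dv\le3\ep+C\sum_{j\ge J}j2^{-j/8}.
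$$
It remains to let $J\to\infty$ and then $\ep\to0$. \qed

\section{Proof of Theorem \ref{t:ac}}

Choose $a$ in Section \ref{s:aux} so that $\rho_c((a,\infty))>0$.

\smallskip
\noindent{\it Step 1.} We show that in case (ii), for some $L>0$,
\begin{equation}\label{fast}
G(u+L)=o(G(u)).
\end{equation}
First, $P(Z(1)>u+L)=o(P(Z(1)>u))$ for some $L>0$. For unbounded jumps this is Proposition 6.1 of \cite{B09}, which says that a compound Poisson variable inherits this property from its jumps. If $X_k\le L$, then $Z(1)>u+L$ forces $N>u/L$, and
$$
P(Z(1)>u+L)\le\frac Lu\sum_{n\ge1}n\pi_nP(S_{n-1}>u)=\frac{\la L}uP(Z(1)>u).
$$
Conditioning on $Y(1)$, we find for each $\ep>0$ a number $A>0$ with
$$
G(u+L)\le\ep G(u)+P(Y(1)>u-A).
$$
Let $i=\lfloor u-A\rfloor$. By (\ref{w}), $1\le w_0(i+A+1)G(u)$, so the last probability is $o(G(u))$ by (\ref{series}). This proves (\ref{fast}).

For large $u$ we also have $\rho([u-A,u])\le\la w_1(A+L+1)G(u+L)$, for any fixed $A>0$. Hence (\ref{crit}), and with it (\ref{red}), holds in both cases of the theorem.

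\smallskip
\noindent{\it Step 2.} Put $k=16(j_0+2)$, with $j_0$ from (\ref{two}). Let $\mu\le\rho_c$ be a measure of mass $\Lambda>0$ with a bounded density, carried by an interval $[s_0,s_1]$ of length at most $1/k$ that lies either in $(0,a]$ or in $(a,\infty)$. Such a measure exists, and in case (i) it can be chosen with $\Lambda$ as large as we wish.

Split the jumps of $X$ into independent families with L\'evy measures $\mu$ and $\rho-\mu$, and call the former {\it marked}. Let $\nu$ be the number of marked jumps on $[0,1]$, and let $\xi_1,\xi_2,\dots$ be the sizes of the marked jumps. On $\{\nu\ge k\}$ we can write $X(1)=\xi_1+\dots+\xi_k+X'$, where $(X',\nu,N)$ is independent of $(\xi_1,\dots,\xi_k)$.

Let $n$ be large and $r=n^{-1/8}$. Choose $t$ with $P(\xi_1>t)=\sqrt r$, and consider the event
$$
E_n=\{N=n,\ \nu\ge k,\ u-r<X(1)\le u\}.
$$
Since $k(s_1-s_0)\le1$, inequality (\ref{two}) gives
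\begin{align*}
P(E_n,\ \xi_1>t,\dots,\xi_k>t)&\le r^{k/2}P(N=n,\ \nu\ge k,\ X'+ks_1>u-1)\\
&\le n^{-k/16}G_n(u-2)\le Cn^{-2}G(u).
\end{align*}
Next, $P(y-r<\xi_i\le y,\ \xi_i\le t)\le Cr$ for every $y$. This probability vanishes unless $y<t+r$, and in that case $P(\xi_i>y)\ge\sqrt r-Cr$. So it never exceeds $C\sqrt r\,P(\xi_i>y)$. Conditioning on everything except $\xi_i$, we get
$$
P(E_n,\ \xi_i\le t)\le Cn^{-1/16}G_n(u),\qquad1\le i\le k.
$$
The constants do not depend on $n$. Hence $\sum_{n\ge m}P(E_n)\le Cm^{-1/16}G(u)$ for large $m$. Since $n^{-1/8}\le s_0$ for large $n$, letting $m\to\infty$ and then $\ep\to0$ in (\ref{red}) yields
\begin{equation}\label{few}
\limsup_{u\to\infty}(R(u)-1)\le2\limsup_{u\to\infty}\frac{P(\nu<k,\ X(1)>u-s_0)}{G(u)}.
\end{equation}

\smallskip
\noindent{\it Step 3.} Add $j$ marked jumps, as in the proof of (\ref{ins}). For $i<k$,
$$
P(\nu=i,\ X(1)>u-s_0)\le\Big(\frac{k+j}\Lambda\Big)^jP\big(\nu=i+j,\ X(1)>u+(j-1)s_0\big).
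$$
So the numerator in (\ref{few}) is at most $((k+j)/\Lambda)^jG(u+(j-1)s_0)$. In case (i), take $j=1$ and let $\Lambda\to\infty$. In case (ii), take $j$ with $(j-1)s_0\ge L$ and use (\ref{fast}). \qed

\section{Proof of Theorem \ref{t:conj}}

A symmetric process with $\rho\ne0$ satisfies (\ref{pos}) and (\ref{drift}). If its jumps are bounded, then $R(u)\to1$ by Theorem \ref{t:main}. Assume they are unbounded, and take $m$ and $A$ from (\ref{key}) with $\ep=1/2$. Since $R$ is right-continuous, it is enough to consider large $u$ with $P(X(1)=u)=0$.

Let $T=\inf\{t:X(t)>u\}$. On $\{T\le1\}$ put $\chi=X(T)-u\ge0$ and $\zeta=X(1)-X(T)$. Given the past up to $T$, the variable $\zeta$ is symmetric. Hence
$$
G(u)=P(T\le1,\ \zeta\ge-\chi),\qquad\Delta(u)\le P(T\le1,\ \zeta<-\chi)=P(T\le1,\ \zeta>\chi).
$$
Choose $L>0$ such that $P(|X|^*\le L)\ge1/2$ and $P(|Y|^*\le L)\ge1/2$. Then
\begin{equation}\label{refl}
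G(u)-\Delta(u)\ge P(T\le1,\ |\zeta|\le\chi)\ge\tfrac12P(T\le1,\ \chi\ge L).
\end{equation}

Choose $L'$ with $p=P(A+2L<X_1\le L')>0$. For $1\le n\le m$ consider the event on which
$$
N=n+1,\qquad|Y|^*\le L,\qquad A+2L<X_1\le L',
$$
$$
|X_2+\dots+X_{n+1}-u|\le A,\qquad X_{n+1}=\max\{X_2,\dots,X_{n+1}\}.
$$
Its probability is at least $(2n)^{-1}\pi_{n+1}\,p\,P(|S_n-u|\le A)$. On this event, before the last jump of $Z$,
$$
X(t)\le L+L'+u+A-(u-A)/n<u
$$
if $u$ is large. At the time of the last jump $X(t)>u+L$. So $T\le1$ and $\chi\ge L$, and (\ref{refl}) gives
$$
P(|S_n-u|\le A)\le C\big(G(u)-\Delta(u)\big).
$$
The term $n=0$ in (\ref{key}) vanishes for $u>A$. Therefore $\Delta(u)\le G(u)/2+C(G(u)-\Delta(u))$, that is,
$$
R(u)\le2-\frac1{2(1+C)}
$$
for all large $u$. \qed

\section{Some comments}\label{s:com}

\subsection{About the rate in Proposition \ref{p:suff}}
Even for $\sigma>0$, the existence of all exponential moments does not imply (\ref{main}). More precisely, $u\log u$ is the exact threshold.

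\begin{proposition}
Let $f$ be positive and non-decreasing, with $f(u)=o(u\log u)$. There is a L\'evy process with $\sigma=1$ and $0<\br(u)\le e^{-f(u)}$ for $u\ge1$, for which (\ref{main}) fails.
\end{proposition}

\begin{proof}
Let $X(t)=B(t)+\sum_{k\ge0}x_kN_k(t)$, where all the processes are independent and $N_k$ is Poisson with rate $p_k$. Here $x_0=p_0=1$ and
$$
p_k=\exp\Big(-\frac{x_k\log x_k}{2x_{k-1}}\Big),\qquad k\ge1.
$$
Using (\ref{xlogx}), we choose successively $x_k\ge2x_{k-1}$ so large that
$$
2p_k\le\min\{p_{k-1},e^{-f(x_k)}\},\qquad P\Big(B(1)+\sum_{j<k}x_jN_j(1)>x_k\Big)\le p_k.
$$
For $x_{k-1}\le u<x_k$ we have $\br(u)\le2p_k\le e^{-f(u)}$. Also $G(x_k)\le p_k+\sum_{j\ge k}p_j\le3\rho(\{x_k\})$. So (\ref{crit}) fails, and Corollary \ref{c:BM} applies.
\end{proof}

\subsection{The remaining cases}
Suppose that (\ref{crit}) holds, (\ref{drift}) fails and Theorem \ref{t:ac} does not apply. Then $R(u)\to1$ in the sense of (\ref{meas}), while by Theorem \ref{t:sharp} a lattice structure of the jumps may destroy the pointwise limit. We do not have a pointwise criterion in terms of $\rho$ for this class. Processes with $\sigma=0$ and no positive jumps are not considered here.

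\end{document}
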